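# Minimal Exact Filters for Continuously Monitored Quantum Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least number of real parameters needed to run a quantum filter without error is determined for finite-level systems under homodyne detection of self-adjoint observables. The minimum is taken over all smooth recursive filters, linear or not. For an irreducible system with perfect detection and any number of channels, the estimation algebra is shown to be closed under adjoints. The minimal filter started from the maximally mixed state is then an exponential family with noncommuting generators. For commuting channels, the algebras that occur are classified. For one channel, an $n$-level system needs at least $n-2$ parameters from every initial state, unless it consists of free fermions with one occupation number measured. For one channel with any efficiency below one, no nonlinear filter is smaller than the normalized linear reduced filter. Self-adjointness cannot be dropped: without it, there are irreducible systems of every size with an exact three-parameter filter. As an illustration, a monitored Ising chain of $N$ spins needs exactly $N(2N-1)$ parameters with a perfect detector and exactly $4^{N-1}-1$ with any imperfect one.

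## 1 Introduction

Measurement-based control of a quantum system relies on the quantum filter, which converts the photocurrent into a conditional state [4]. For an $n$-level system this state has $n^2-1$ real coordinates, which is often too many for real-time use.

Projection filtering replaces the filter by a diffusion on a small manifold. It was introduced by Brigo, Hanzon and LeGland [5] and brought to quantum optics by van Handel and Mabuchi [24]. Gao, Zhang and Petersen [10] used an exponential family with commuting generators and showed that it is exact in certain nondemolition models. They asked how to choose the manifold so as to minimize the error, and how to treat several coupling operators. Refinements and applications to feedback are given in [2, 11].

The question behind this work is how small a manifold can be while the error is still zero. In classical filtering it led to the estimation algebra [6]. Amini and Gough [1] defined the quantum estimation algebra and raised the question of which quantum systems have small exact filters. Sarlette and Rouchon [20] classified the invariant manifolds of a monitored qubit. Further solvable families are treated in [14, 21], and monitored free fermions are known to remain Gaussian [7]. Grigoletto, Pellegrini and Ticozzi [12] constructed the minimal *linear* filter, which evolves on the observable space of [23]. Emerson [8] gave a rank test that rules out realizations of a given dimension. To our knowledge, there has been no classification for general $n$, and it was not known whether nonlinear coordinates can improve on [12] under realistic detection.

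The main goal of this paper is to settle these questions for the model of [10], a finite-level system with a self-adjoint coupling operator. Every such system splits into irreducible sectors, and for these we prove the following.

- With perfect detection and any number of channels, the smallest exact manifold through the maximally mixed state is an explicit exponential family (Theorem 3.1).
- With commuting channels, the state space is a tensor product of minuscule modules of the estimation algebra, and all such modules occur (Theorem 3.2).
- With one channel, free fermions are the only systems that can be filtered with fewer than $n-2$ parameters (Theorem 3.3).
- With one channel and any inefficiency, the normalized linear filter is minimal among all nonlinear filters, from every initial state (Theorem 3.4).

The mechanism is that the Stratonovich drift contains the *square* of the measured observable, and few Lie algebras of matrices can accommodate this. The proofs use Mostow's theorem on self-adjoint groups [18], a norm minimization in the manner of Kempf and Ness [15], and Serre's list of representations with two weights [22].

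Section 2 sets up the model and expresses the minimal dimension as an orbit dimension. Section 3 contains the main results. Section 4 treats two spin systems, and Section 5 lists what remains open.

**Notation.** $\mathrm i=\sqrt{-1}$. $\mathbb A$ is the real space of Hermitian $n\times n$ matrices with inner product $\operatorname{Tr}(AB)$, and $*$ denotes the adjoint of a map on $\mathbb A$. $A^\circ$ is the traceless part of an operator $A$, and $\operatorname{ad}_A=[A,\cdot\,]$. For a real Lie algebra $\mathfrak s$ of complex matrices, $\mathfrak s_{\mathbb C}=\mathfrak s+\mathrm i\mathfrak s$. Manifolds are second countable, and $n\ge2$.

## 2 Preliminaries

### 2.1 System Formulation and Quantum Filter

Consider a system on $\mathbb C^n$ with Hamiltonian $H$ and coupling operators $L_1,\dots,L_r$, each monitored by homodyne detection with efficiency $\eta\in(0,1]$. Put

$$\mathscr L(w)=\mathrm i[H,w]+\sum_\mu\Big(L_\mu^\dagger wL_\mu-\tfrac12\{L_\mu^\dagger L_\mu,w\}\Big),\qquad \mathscr X_\mu(\rho)=L_\mu\rho+\rho L_\mu^\dagger .$$

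The conditional state is $\rho_t=\bar\rho_t/\operatorname{Tr}\bar\rho_t$, where $\bar\rho_0=\rho_0$ and, in Stratonovich form,

$$d\bar\rho_t=\mathscr K(\bar\rho_t)\,dt+\sqrt\eta\sum_\mu\mathscr X_\mu(\bar\rho_t)\circ dY_\mu,\qquad \mathscr K=\mathscr L^*-\frac\eta2\sum_\mu\mathscr X_\mu^2 .\tag{1}$$

Under a reference measure $\mathrm P'$, the record $Y$ is a standard Wiener process. The physical measure $\mathrm P$ has density $\operatorname{Tr}\bar\rho_t>0$ on $[0,t]$, so the two measures have the same null sets on bounded intervals.

For $\eta=1$ one has $\mathscr K(\rho)=K\rho+\rho K^\dagger$, where

$$K=-\mathrm iH-\tfrac12\sum_\mu(L_\mu+L_\mu^\dagger)L_\mu .$$

Let $\mathfrak s$ be the real Lie algebra generated by $K^\circ,L_1^\circ,\dots,L_r^\circ$. Up to scalars, this is the *estimation algebra* of [1]. If $S$ is its connected matrix group, then for $\eta=1$

$$\rho_t=\frac{g_t\rho_0g_t^\dagger}{\operatorname{Tr}(g_t\rho_0g_t^\dagger)},\qquad dg_t=\Big(K^\circ dt+\sum_\mu L_\mu^\circ\circ dY_\mu\Big)g_t,\qquad g_0=I,\quad g_t\in S.\tag{2}$$

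The following assumption holds throughout, except in Corollary 3.2.

**Assumption 2.1.** The model is *irreducible*: no subspace other than $0$ and $\mathbb C^n$ is invariant under $K$ and all $L_\mu$.

For self-adjoint $L_\mu$, this says that only scalars commute with $H$ and all $L_\mu$. By Lemma A1 in the Appendix, it implies that $\mathfrak s$ and $\mathfrak s_{\mathbb C}$ are semisimple.

### 2.2 Exact Filters and Orbits

**Definition 2.1.** An *exact filter of dimension $m$* is a nonexplosive diffusion

$$d\theta_t=a(t,\theta_t)\,dt+\sum_\mu b_\mu(t,\theta_t)\circ dY_\mu$$

on an $m$-dimensional manifold, with smooth coefficients and deterministic $\theta_0$, such that

$$\operatorname{Tr}\big((L_\mu+L_\mu^\dagger)\rho_t\big)=F_\mu(t,\theta_t)\quad\text{a.s.}$$

for smooth functions $F_\mu$ and all $t$ and $\mu$. It is *complete* if $\rho_t$ itself is a smooth function of $(t,\theta_t)$. The least dimension of an exact filter is denoted by $m(\rho_0)$.

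An exact filter only has to predict the photocurrent. Lower bounds on $m(\rho_0)$ therefore apply to complete filters as well.

The *observable space* $\mathcal W\subset\mathbb A$ is the smallest subspace that contains $I$ and is invariant under $\mathscr L$ and all $\mathscr X_\mu^*$. It does not depend on $\eta$. The functionals $v_t(w)=\operatorname{Tr}(w\bar\rho_t)$, $w\in\mathcal W$, satisfy a closed linear equation. After normalization, this is the reduced filter of [12], and it gives

$$m(\rho_0)\le\dim\mathcal W-1 .$$

Let $\mathfrak e$ be the real Lie algebra generated by the maps that $\mathscr K$ and the $\mathscr X_\mu$ induce on the dual of $\mathcal W$. Let $O(\rho_0)$ be the orbit of the line $\mathbb Rv_0$ under the connected group of $\mathfrak e$. The next lemma is a stochastic form of a familiar principle of realization theory.

**Lemma 2.1.** Suppose that $\mathfrak e\subset[\mathfrak e,\mathfrak e]+\mathbb R\,\mathrm{Id}$. Then for $t>0$ the law of $\mathbb Rv_t$ has a density on $O(\rho_0)$, and $m(\rho_0)=\dim O(\rho_0)$.

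*Proof.* See the Appendix.

For $\eta=1$ the hypothesis holds because $\mathfrak s=[\mathfrak s,\mathfrak s]$, and $O(\rho_0)$ is an orbit of $S$.

We also need a classical result. Below, $c_a$ are fermionic annihilation operators and $\gamma_a$ are Majorana operators.

**Lemma 2.2.** ([22, §3]; see also [19, §4].) Let $\mathfrak a\subset\mathfrak{sl}(U)$ be a complex simple Lie algebra acting irreducibly. Let $\Pi\neq0,I$ be an idempotent with $\Pi^\circ\in\mathfrak a$. Up to isomorphism, one of the following holds.

- (a) $\mathfrak a=\mathfrak{sl}(U)$.
- (b) $U=\mathbb C^{2d}$, $\mathfrak a$ is $\mathfrak{sp}_{2d}$ with $d\ge2$ or $\mathfrak{so}_{2d}$ with $d\ge4$, and the range of $\Pi$ is maximal isotropic.
- (c) $\mathfrak a=\mathfrak{sl}_d$, $U=\Lambda^k\mathbb C^d$ with $2\le k\le d-2$, and $\Pi$ is $c_1^\dagger c_1$ or $I-c_1^\dagger c_1$.
- (d) $\mathfrak a=\mathfrak{so}_D$ with $D=7$ or $D\ge9$, $U$ is a spin module ($D$ odd) or a half-spin module ($D$ even), and $\Pi=\frac12(I+\mathrm i\gamma_1\gamma_2)$.

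## 3 Minimal Exact Filters: Design and Analysis

Except in Theorem 3.5, we make the assumption used in [10].

**Assumption 3.1.** $L_\mu=L_\mu^\dagger$ for every $\mu$.

Then $K=-\mathrm iH-Q$, where $Q=\sum_\mu L_\mu^2$.

### 3.1 Design of the Minimal Filter

The generator $K$ is in general not normal, so there is no evident reason for $\mathfrak s$ to contain $K^{\circ\dagger}$. The first theorem shows that it always does. Put $\mathfrak p=\mathfrak s\cap\mathbb A$.

**Theorem 3.1.** The algebra $\mathfrak s$ is closed under $\dagger$. In particular, $\mathrm iH^\circ\in\mathfrak s$ and $L_\mu^\circ,Q^\circ\in\mathfrak p$. For $\eta=1$,

$$m(I/n)=\dim\mathfrak p,\qquad m(\rho_0)\le\dim\mathfrak s\quad\text{for every }\rho_0 .$$

The minimum for $\rho_0=I/n$ is attained by the complete filter $\rho_t=e^{A_t}/\operatorname{Tr}e^{A_t}$, where $A_t\in\mathfrak p$, $A_0=0$ and

$$dA_t=-\mathrm i[H,A_t]\,dt+\operatorname{ad}_{A_t}\coth\!\big(\tfrac12\operatorname{ad}_{A_t}\big)\Big(\sum_\mu L_\mu^\circ\circ dY_\mu-Q^\circ dt\Big).\tag{3}$$

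*Proof.* By Lemma A1 there is an invertible $g$ such that $\mathfrak s'=g\mathfrak sg^{-1}$ is closed under $\dagger$, and the connected group $S'$ of $\mathfrak s'$ is closed in $SL(n,\mathbb C)$. The function $s\mapsto\operatorname{Tr}(sgg^\dagger s^\dagger)$ is proper on $S'$, so it has a minimum. Replacing $g$ by $sg$, we may assume that the minimum is at $s=I$. Then $p=gg^\dagger$ satisfies

$$\operatorname{Tr}(pB)=0\quad\text{for every Hermitian }B\in\mathfrak s'.$$

Write $g=p^{1/2}u$ with $u$ unitary. Conjugating the model by $u$, we may take $g=p^{1/2}$.

Choose an orthonormal basis in which $p=\operatorname{Diag}(p_1,\dots,p_n)$. For $A\in\mathfrak s$ put $A'=p^{1/2}Ap^{-1/2}$. The matrix $[A',A'^\dagger]$ is a Hermitian element of $\mathfrak s'$, so

$$0=\operatorname{Tr}\big(p[A',A'^\dagger]\big)=\sum_{a,b}(p_a-p_b)\frac{p_a}{p_b}|A_{ab}|^2 .$$

Suppose that $|A_{ab}|=|A_{ba}|$ whenever $p_a\ne p_b$. Then the identity becomes

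$$\sum_{a<b}(p_a-p_b)\Big(\frac{p_a}{p_b}-\frac{p_b}{p_a}\Big)|A_{ab}|^2=0 .$$

Every term is nonnegative, so $A$ commutes with $p$.

This applies first to the Hermitian matrices $L_\mu^\circ$. Hence $Q$ commutes with $p$, and $K_{ab}=-\mathrm iH_{ab}$ whenever $p_a\neq p_b$. The argument therefore applies to $K^\circ$ as well. Thus $p$ commutes with $\mathfrak s$, and $\mathfrak s=\mathfrak s'$ is closed under $\dagger$.

By the Cartan decomposition [16], every element of $S$ is the product of an element of $\exp\mathfrak p$ and a unitary matrix. Hence $\{gg^\dagger:g\in S\}=\exp\mathfrak p$.

The space $\mathcal W$ contains $I$ and is invariant under $w\mapsto A^\dagger w+wA$ for $A=K$ and $A=L_\mu$, hence for all $A\in\mathfrak s$. Therefore

$$\exp\mathfrak p\subset\mathcal W,\qquad \mathfrak p\subset\mathcal W.\tag{4}$$

Distinct elements of $\exp\mathfrak p$ have determinant one and are not proportional. By (4), they define distinct lines in the dual of $\mathcal W$. So $\dim O(I/n)=\dim\mathfrak p$, and Lemma 2.1 gives $m(I/n)$. The bound for general $\rho_0$ follows from (2).

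Finally, write $g_tg_t^\dagger=e^{A_t}$ and $dZ=K^\circ dt+\sum_\mu L_\mu^\circ\circ dY_\mu$. The Stratonovich chain rule gives

$$\frac{e^{\operatorname{ad}_A}-1}{\operatorname{ad}_A}\,dA=dZ+e^{\operatorname{ad}_A}dZ^\dagger .$$

Splitting $dZ$ into its Hermitian and anti-Hermitian parts gives (3). ∎

The projection filter on this family has zero residuals, and no manifold of smaller dimension through $I/n$ has this property. A basis of $\mathfrak p$ can be computed from $H$ and the $L_\mu$ by taking commutators. When all the operators commute, (3) formally reduces to the linear coordinate equation of [10].

### 3.2 Classification for Perfect Detection

An irreducible module of a complex simple Lie algebra is *minuscule* if it is nontrivial and its weights form one Weyl orbit. Equivalently, no root string of weights has more than two elements. The minuscule modules are [3]:

- the exterior powers $\Lambda^k\mathbb C^d$, $1\le k<d$, of $\mathfrak{sl}_d$;
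- the spin and half-spin modules;
- the defining modules of $\mathfrak{sp}_{2d}$ and $\mathfrak{so}_{2d}$;
- the modules of dimension $27$ for $E_6$ and $56$ for $E_7$.

**Theorem 3.2.** If the $L_\mu$ commute, then $\mathbb C^n$ is a tensor product of minuscule modules of the simple ideals of $\mathfrak s_{\mathbb C}$. Every tensor product of minuscule modules arises from a model with commuting self-adjoint channels.

*Proof.* By irreducibility, $\mathbb C^n$ is a tensor product of irreducible modules of the simple ideals. By Theorem 3.1, $Q^\circ$ and the $L_\mu^\circ$ are commuting Hermitian elements of $\mathfrak s_{\mathbb C}$, so they lie in a Cartan subalgebra. For every weight $\omega$, the identity $Q=\sum_\mu L_\mu^2$ gives

$$\sum_\mu\Big(\omega(L_\mu^\circ)+\tfrac1n\operatorname{Tr}L_\mu\Big)^2=\omega(Q^\circ)+\tfrac1n\operatorname{Tr}Q .$$

Suppose that $\omega-\alpha$, $\omega$ and $\omega+\alpha$ are weights for some root $\alpha$. Taking the second difference gives $\sum_\mu\alpha(L_\mu^\circ)^2=0$. The numbers $\alpha(L_\mu^\circ)$ are real, so they all vanish.

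The same holds for every Weyl conjugate of $\alpha$. These conjugates span the dual Cartan subalgebra of the simple ideal to which $\alpha$ belongs. Hence every $L_\mu^\circ$ has zero component in that ideal. The ideal is then generated by the component of $K^\circ$ alone and is abelian, a contradiction.

Conversely, take a tensor product of minuscule modules of a semisimple algebra $\mathfrak a$, with an inner product invariant under a compact form. Let the $L_\mu$ be a basis, orthonormal for the Killing form, of the Hermitian part of a self-adjoint Cartan subalgebra. All weights have the same length, so $Q$ is scalar. Choose a Hermitian $H\in\mathfrak a$ with a nonzero component in every root space. The maps $\operatorname{ad}_{L_\mu}$ separate these components, so $\mathfrak s_{\mathbb C}=\mathfrak a$. ∎

We now take $r=1$. Write $L=\sum_{a=1}^s x_aP_a$, where $x_1>\dots>x_s$ are the eigenvalues and $P_a$ are the spectral projections. Irreducibility forces $s\ge2$. The following lemma is used for both perfect and imperfect detection.

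**Lemma 3.1.** Let $\mathfrak a\subset\mathfrak{sl}(U)$ be a complex Lie algebra that acts irreducibly and is generated by $T^\circ$ and one other element, where $T$ is diagonalizable. Let $\Pi\ne0$ be an idempotent that commutes with $T$ and satisfies $\Pi^\circ\in\mathfrak a$. If $T$ is scalar on the range of $\Pi$ but not on its kernel, then $\mathfrak a=\mathfrak{sl}(U)$.

*Proof.* The algebra is semisimple by Lemma A1. Put $T^\circ$ and $\Pi^\circ$ in a Cartan subalgebra, and write $U=U_1\otimes U_2\otimes\cdots$ according to the simple ideals.

An element of the Cartan subalgebra with nonzero components in two ideals has at least three eigenvalues. So, after relabelling, $\Pi=\Pi_1\otimes I$. Since $T$ is scalar on the range of $\Pi$, it has no component in the other ideals. Those ideals would then be generated by one element, so they are absent. Thus $\mathfrak a$ is simple and Lemma 2.2 applies.

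In cases (b), (c) and (d), the weights in the range of $\Pi$ are respectively:

- the vertices of a simplex with $d$ vertices;
- the $k$-subsets of $\{1,\dots,d\}$ that contain $1$, or those that omit it;
- the spin weights with first coordinate fixed.

In each case they span an affine hyperplane. An affine function of the weight that is constant on this hyperplane is an affine function of $\Pi$. Then $T$ would be scalar on the kernel of $\Pi$. Only case (a) remains. ∎

**Definition 3.1.** A one-channel model is *fermionic* if, up to a unitary change of basis and the addition of scalars to $H$ and $L$, it has one of the following forms.

- (F1) $\mathbb C^n=\Lambda^k\mathbb C^d$ with $2\le k\le d-2$, $H=\sum h_{ab}c_a^\dagger c_b$ and $L=\kappa c_1^\dagger c_1$.
- (F2) $\mathbb C^n$ is a spin or half-spin module for $D$ Majorana operators, $H=\mathrm i\sum_{a<b} h_{ab}\gamma_a\gamma_b$ and $L=\mathrm i\kappa\gamma_1\gamma_2$.

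**Theorem 3.3.** Let $r=1$ and $\eta=1$.

(i) If $L$ has at least three distinct eigenvalues, then $\mathfrak s_{\mathbb C}=\mathfrak{sl}(n,\mathbb C)$ and $m(I/n)=\dim\mathcal W-1$. This number is $n^2-1$ if no antiunitary operator commutes with both $L$ and $\mathrm iH^\circ$. If such an operator $J$ exists, then $J^2=\pm I$ and the number is $\frac12n(n\pm1)-1$.

(ii) If the model is not fermionic, then $m(\rho_0)\ge n-2$ for every $\rho_0$.

(iii) For every $\rho_0$, one has $m(\rho_0)\le2(d^2-1)$ in case (F1) and $m(\rho_0)\le D(D-1)$ in case (F2).

*Proof.* We first show that

$$P_a^\circ\in\mathfrak s\quad\text{for all }a.\tag{5}$$

By Theorem 3.1, $\mathfrak s$ contains $L^\circ$, $(L^2)^\circ$ and $\mathrm iH^\circ$. The matrix $\mathrm iP_aHP_b$ is a joint eigenvector of $\operatorname{ad}_L$ and $\operatorname{ad}_{L^2}$, with real eigenvalues $x_a-x_b$ and $x_a^2-x_b^2$. For $a\ne b$ these two numbers determine $(a,b)$.

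Hence $\mathfrak s$ contains each $\mathrm iP_aHP_b$ with $a\neq b$, and it contains the block-diagonal part of $\mathrm iH^\circ$. Together with $L^\circ$ and $(L^2)^\circ$, these elements generate $\mathfrak s$. Each is an eigenvector of $\operatorname{ad}_{P_c}$ with a real eigenvalue. So $P_c$ normalizes $\mathfrak s$, and Lemma A1 gives (5).

(i) Lemma 3.1 with $T=L$ and $\Pi=P_1$ gives $\mathfrak s_{\mathbb C}=\mathfrak{sl}(n,\mathbb C)$. Since $\mathfrak s\cap\mathrm i\mathfrak s$ is an ideal, $\mathfrak s$ is either $\mathfrak{sl}(n,\mathbb C)$ or a real form of it. A real form consists of the traceless matrices that are skew for a nondegenerate Hermitian form, or of those that commute with an antilinear $J$ satisfying $J^2=\pm I$.

In the first case, the spectrum of every $P_a^\circ$ would be symmetric about zero. This means $\operatorname{Tr}P_a=n/2$ for every $a$, which is impossible for $s\ge3$. In the second case, $J^\dagger J$ commutes with the self-adjoint algebra $\mathfrak s$ and is scalar, so $J$ is antiunitary. Conversely, an antiunitary operator that commutes with $L$ and $\mathrm iH^\circ$ commutes with $\mathfrak s$, and by irreducibility it is unique up to a phase.

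Thus $\mathfrak p+\mathbb RI$ is either $\mathbb A$ or the space of Hermitian matrices commuting with $J$. The latter has dimension $\frac12n(n\pm1)$. In both cases the space is invariant under $\mathscr L$ and $\mathscr X^*$, so by (4) it equals $\mathcal W$. Theorem 3.1 now gives (i).

(ii) Suppose that $s=2$. As in Lemma 3.1, $L^\circ$ lies in one simple ideal of $\mathfrak s_{\mathbb C}$, and so $\mathfrak s_{\mathbb C}$ is simple. Apply Lemma 2.2 with $\Pi=P_1$.

By Theorem 3.1, the anti-Hermitian elements of $\mathfrak s_{\mathbb C}$ are a compact form containing $\mathrm iH^\circ$ and $\mathrm iL^\circ$. In cases (c) and (d), its action is unitarily equivalent to that of the fermionic bilinears. Diagonalizing $L^\circ$ within the compact form gives (F1) or (F2).

So, for any $s$, a model that is not fermionic has $\mathfrak s_{\mathbb C}$ equal to $\mathfrak{sl}_n$, to $\mathfrak{sp}_n$, or to $\mathfrak{so}_n$ with $n\ge8$. The smallest flag varieties of these algebras have dimensions $n-1$, $n-1$ and $n-2$.

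The functional $v_0$ is not fixed by $S$. Otherwise $\operatorname{Tr}(e^{tL^\circ}g\rho_0g^\dagger e^{tL^\circ})=1$ for all real $t$ and all $g\in S$. Differentiating twice would give $L^\circ g\rho_0=0$ for all $g$, and irreducibility would force $L^\circ=0$.

Now $\dim O(\rho_0)$ equals the complex dimension of the orbit of $\mathbb Cv_0$ under the group of $\mathfrak s\otimes_{\mathbb R}\mathbb C$. This algebra is a sum of one or two copies of $\mathfrak s_{\mathbb C}$. Project $v_0$ onto a nontrivial irreducible summand in which it has a nonzero component. The orbit maps onto an orbit in the projective space of that summand. The closure of the latter contains the highest weight orbit, a flag variety of positive dimension. Hence $\dim O(\rho_0)\ge n-2$, and Lemma 2.1 gives (ii).

(iii) Here $L^2\in\operatorname{Span}\{I,L\}$. So $\mathfrak s$ is contained in $\mathfrak{sl}(d,\mathbb C)$ or $\mathfrak{so}(D,\mathbb C)$, and Theorem 3.1 applies. ∎

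### 3.3 Imperfect Detection and Limits of Reduction

The reductions above rely on (2), which fails when $\eta<1$. The next theorem shows that nothing replaces them.

**Theorem 3.4.** Let $r=1$ and $0<\eta<1$. Then $[\mathfrak e,\mathfrak e]$ is the full special linear algebra of the dual of $\mathcal W$, and

$$m(\rho_0)=\dim\mathcal W-1\quad\text{for every }\rho_0 .$$

*Proof.* On $\mathbb A$ define

$$\mathscr H(\rho)=-\mathrm i[H,\rho],\qquad\mathscr D(\rho)=[L,[L,\rho]],\qquad \mathscr Q=\tfrac12\mathscr D+\tfrac\eta2\mathscr X^2 .$$

Then $\mathscr K=\mathscr H-\mathscr Q$. The map $\mathscr H$ is antisymmetric, while $\mathscr X$, $\mathscr D$ and $\mathscr Q$ are symmetric.

The space $\mathbb A$ is the orthogonal sum of the *levels*

$$\mathbb A_{ab}=\mathbb A_{ba}=\{P_awP_b+P_bwP_a:w\in\mathbb A\}.$$

On $\mathbb A_{ab}$, the maps $\mathscr X$ and $\mathscr D$ are the scalars $x_a+x_b$ and $(x_a-x_b)^2$. Write

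$$\mathscr H=\sum_{a,b,c}R_{ab}^c,\qquad R_{ab}^c(\rho)=-\mathrm iP_aHP_b\,\rho P_c+\mathrm iP_c\,\rho P_bHP_a .$$

The map $R_{ab}^c$ sends $\mathbb A_{bc}$ into $\mathbb A_{ac}$ and annihilates the other levels. It is a joint eigenvector of $\operatorname{ad}_{\mathscr X}$ and $\operatorname{ad}_{\mathscr Q}$, with eigenvalues $\lambda$ and $\lambda\psi$, where

$$\lambda=x_a-x_b,\qquad\psi=\tfrac12(1+\eta)(x_a+x_b)-(1-\eta)x_c .\tag{6}$$

The part $\mathscr H_0=\sum_{a,c}R_{aa}^c$ preserves every level. Hence $\mathscr K_0=\mathscr H_0-\mathscr Q$ is normal. It is the component of $\mathscr K$ that commutes with $\mathscr X$.

*Step 1: irreducibility on $\mathcal W$.* Let $\mathscr A$ be the unital real associative algebra generated by $\mathscr X$ and $\mathscr K$. It contains $\mathscr K_0$. The adjoint of a real normal map is a real polynomial in that map, so $\mathscr A$ contains $\mathscr Q$, and then also $\mathscr H$ and $\mathscr D$. Thus $\mathscr A$ is closed under $*$, and $\mathcal W=\mathscr A(I)$. We may therefore identify $\mathcal W$ with its dual, and $\mathfrak e$ with an algebra of maps on $\mathcal W$.

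By Assumption 2.1, the kernel of the nonnegative map $\mathscr D-\mathscr H^2$ is $\mathbb RI$. So $\mathscr A$ contains the rank-one orthogonal projection $E$ onto $\mathbb RI$. The products $\alpha E\beta^*$, with $\alpha,\beta\in\mathscr A$, span all linear maps of $\mathcal W$. Hence $\mathfrak e$ acts irreducibly on $\mathcal W\otimes\mathbb C$.

Put $\mathfrak g=\mathfrak e+\mathbb R\,\mathrm{Id}$. By Lemma A1, its traceless part is semisimple and equals $[\mathfrak e,\mathfrak e]$. Moreover, every linear map of $\mathcal W$ that normalizes $\mathfrak g$ belongs to $\mathfrak g$.

*Step 2: splitting the drift.* Decomposing $\mathscr K$ under $\operatorname{ad}_{\mathscr X}$ gives $\mathscr K_0\in\mathfrak g$. The map $\operatorname{ad}_{\mathscr K_0}$ is normal, so its invariant subspace $\mathfrak g$ is also invariant under its symmetric part $-\operatorname{ad}_{\mathscr Q}$. By Step 1, $\mathscr Q\in\mathfrak g$.

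It follows that $\mathfrak g$ is generated by $\mathrm{Id}$, $\mathscr X$, $\mathscr Q$, $\mathscr H_0$ and the sums of those $R_{ab}^c$ that share a given pair $(\lambda,\psi)$ with $\lambda\ne0$.

*Step 3: an idempotent.* Let $\Pi$ be the orthogonal projection onto $\mathbb A_{1s}$. This is the top spectral projection of $\mathscr D$, so it preserves $\mathcal W$. Fix $\lambda\ne0$. Since $\eta<1$, formula (6) gives

$$\tfrac12(1+\eta)(2x_s+|\lambda|)-(1-\eta)x_1\ \le\ \psi\ \le\ \tfrac12(1+\eta)(2x_1-|\lambda|)-(1-\eta)x_s .$$

Equality holds on the right exactly when $1\in\{a,b\}$ and $c=s$. It holds on the left exactly when $s\in\{a,b\}$ and $c=1$. Together with $\lambda$, either condition determines $(a,b,c)$.

These are precisely the triples for which $R_{ab}^c$ starts or ends on $\mathbb A_{1s}$. Each such map is therefore alone in its sum, and the remaining sums commute with $\Pi$. So every generator in Step 2 is an eigenvector of $\operatorname{ad}_\Pi$. By Step 1, $\Pi\in\mathfrak g$.

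*Step 4: conclusion.* We check that $\Pi$ is nonzero on $\mathcal W$. The space $P_1\mathfrak sP_s$ is nonzero, by irreducibility if $s=2$ and by Theorem 3.3(i) if $s\ge3$. By (5) it is contained in $\mathfrak s$. If $A$ is a nonzero element of it, then (4) gives $0\ne A+A^\dagger\in\mathcal W\cap\mathbb A_{1s}$.

The map $\mathscr X$ is scalar on the range of $\Pi$. The projections $P_1$ and $P_s$ are polynomials in $L$, so they lie in $\mathcal W$. They belong to the kernel of $\Pi$ and have different $\mathscr X$-eigenvalues. Lemma 3.1, applied on $\mathcal W\otimes\mathbb C$ with $T=\mathscr X$, gives $[\mathfrak e,\mathfrak e]=\mathfrak{sl}(\mathcal W)$.

The group $SL(\mathcal W)$ is transitive on lines, and Lemma 2.1 completes the proof. ∎

The dimensions found above also constrain approximate filters, including at large times.

**Corollary 3.1.** Suppose that $\eta=1$ or $r=1$, and put $m_*=\min_{\rho_0}m(\rho_0)$. Let $\mathbb S$ be a nonempty closed set of density matrices with Hausdorff dimension less than $m_*$. Then there is $c>0$ such that

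$$\mathbb E\operatorname{dist}(\rho_t,\mathbb S)^2\ge c\quad\text{for all }t\ge1\text{ and all }\rho_0 .$$

In particular, the mean square error of any projection filter confined to $\mathbb S$ is at least $c$ for all $t\ge1$.

*Proof.* By Lemma 2.1, $\mathrm P(\rho_1\in\mathbb S)=0$ for every $\rho_0$. The function

$$\rho_0\mapsto\mathbb E'\big[\operatorname{Tr}\bar\rho_1\,\operatorname{dist}(\rho_1,\mathbb S)^2\big]$$

is therefore positive. It is continuous by dominated convergence, so it has a positive minimum $c$ on the compact set of states. The Markov property at time $t-1$ gives the claim. ∎

**Corollary 3.2.** Let $r=1$ and drop Assumption 2.1. Split $\mathbb C^n$ into orthogonal irreducible sectors for $H$ and $L$. Suppose that a complete filter of dimension $m$ exists, and consider a sector to which $\rho_0$ gives positive weight.

- If $\eta=1$, the sector is fermionic or has dimension at most $m+2$.
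- If $\eta<1$, its observable space has dimension at most $m+1$.

Conversely, for $\eta=1$ there is a complete filter of dimension at most $2+\sum_j\dim\mathfrak s_j$, where $\mathfrak s_j$ is the estimation algebra of the $j$th sector.

*Proof.* The diagonal block of $\bar\rho_t$ in a sector solves (1) for that sector. Its normalization is a smooth function of $(t,\theta_t)$ on an open set that contains the trajectories. The dimension count in the proof of Lemma 2.1 applies to it, and Theorems 3.3 and 3.4 give the bounds. For the converse, the algebra generated by $K$ and $L$ lies in $\operatorname{Span}_{\mathbb R}\{K,L\}+\bigoplus_j\mathfrak s_j$, and its group carries a complete filter as in (2). ∎

Finally, Assumption 3.1 cannot be removed. The normalization used below is the Perron–Frobenius gauge [9], familiar from continuous matrix product states [25].

**Theorem 3.5.** Let $\mathfrak a\subset\mathfrak{sl}(n,\mathbb C)$ be any real semisimple Lie algebra acting irreducibly. There is a one-channel model, with $L$ not necessarily self-adjoint, for which $\mathfrak s$ is conjugate to $\mathfrak a$. In particular, for every $n$ there is an irreducible $n$-level model that has, for $\eta=1$, a complete filter of dimension three.

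*Proof.* The algebra $\mathfrak a$ has two generators $A$ and $B$ [17]. Put $M=B+\frac12A^2$ and

$$\Phi(w)=M^\dagger w+wM+A^\dagger wA .$$

The maps $e^{t\Phi}$ preserve positive semidefinite matrices for $t\ge0$. By the Perron–Frobenius theorem, $\Phi(G)=\kappa G$ for some real $\kappa$ and some nonzero $G\ge0$.

Suppose that $Gv=0$. Then $\langle v,\Phi(G)v\rangle=0$ gives $GAv=0$, and $\Phi(G)v=0$ then gives $GMv=0$. Thus $\ker G$ is invariant under $A$ and $B$, and so $G>0$.

Put $L=G^{1/2}AG^{-1/2}$ and $M'=G^{1/2}MG^{-1/2}-\frac\kappa2I$. Then $M'+M'^\dagger+L^\dagger L=0$, so $M'=-\mathrm iH-\frac12L^\dagger L$ with $H$ Hermitian. For this model,

$$K=M'-\tfrac12L^2=G^{1/2}BG^{-1/2}-\tfrac\kappa2I .$$

Hence $\mathfrak s=G^{1/2}\mathfrak aG^{-1/2}$. For the last claim, take the $n$-dimensional irreducible representation of $\mathfrak{sl}(2,\mathbb R)$ and use (2). ∎

## 4 Examples: An Atomic Ensemble and an Ising Chain

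Both examples use the following observation. The trace form is real on a real form of a simple algebra. So if $\mathfrak s_{\mathbb C}$ is simple and $\operatorname{Tr}(L^\circ H^\circ)\ne0$, then $\mathfrak s=\mathfrak s_{\mathbb C}$. In that case $\mathfrak s\otimes_{\mathbb R}\mathbb C$ acts irreducibly on $\mathbb C^n\otimes\overline{\mathbb C^n}$, and hence $\mathcal W=\mathbb A$.

**Atomic ensemble.** Consider the symmetric sector of $N\ge2$ two-level atoms, so that $n=N+1$. As in [10], take $L=J_z$, and let $H=uJ_y+\Delta J_z$ with constant $u\neq0$. The model is irreducible, and $L$ has at least three eigenvalues.

If $\Delta=0$, complex conjugation commutes with $L$ and $\mathrm iH$. Theorem 3.3 then gives $m(I/n)=N(N+3)/2$. If $\Delta\ne0$, the observation above gives $m(I/n)=N(N+2)=n^2-1$, so no exact reduction exists. For $\eta<1$ these values hold from every initial state. By contrast, when $u=0$ the filter is a function of $t$ and $Y(t)$ alone.

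Now monitor the three components $J_x,J_y,J_z$ at equal rates, with $H=0$ and $\eta=1$. Then $Q$ is scalar and $m(I/n)=3$ for every $N$. This is the isotropic measurement of [14]. It shows that commutativity is needed in Theorem 3.2.

**Ising chain.** For $N\ge3$ and $h\ne0$, take

$$H=\sum_{k=1}^{N-1}\sigma^x_k\sigma^x_{k+1}+h\sum_{k=1}^N\sigma^z_k,\qquad L=\sigma_1^z,$$

on the even parity sector, so that $n=2^{N-1}$. After the Jordan–Wigner transformation, $H$ is a combination of $B_a=-\mathrm i\gamma_a\gamma_{a+1}$, $1\le a<2N$, with all coefficients nonzero, and $L=B_1$.

The double commutator $[B_a,[B_a,H]]$ isolates the terms $B_{a-1}$ and $B_{a+1}$. By induction, every $B_a$ lies in $\mathfrak s_{\mathbb C}$. Thus $\mathfrak s_{\mathbb C}=\mathfrak{so}(2N,\mathbb C)$, acting irreducibly on a half-spin module. Since $\operatorname{Tr}(LH)=hn\ne0$, we have $\mathfrak s=\mathfrak s_{\mathbb C}$ and $\mathcal W=\mathbb A$. Theorems 3.1 and 3.4 give

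$$m(I/n)=\begin{cases}N(2N-1),&\eta=1,\\[2pt] 4^{N-1}-1,&0<\eta<1.\end{cases}$$

For ten spins, the minimal dimension jumps from $190$ to $262{,}143$ as soon as the detector is imperfect.

## 5 Conclusions

For an irreducible finite-level system monitored through one observable, the minimal exact filter has been determined at every efficiency. With perfect detection it is carried by an orbit of a self-adjoint semisimple group, and it has fewer than $n-2$ parameters only for free fermions. With imperfect detection it is the normalized linear reduced filter. The exponential structure extends to any number of perfect self-adjoint channels, and the classification extends to commuting ones. The following problems are not settled here:

- the minimal dimension for several channels with imperfect detection;
- an explicit list of the algebras that occur for noncommuting channels;
- quantitative values for the error floor in Corollary 3.1; and
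- the corresponding classification for infinite-dimensional systems.

## Appendix

**Lemma A1.** Let $\mathfrak s$ be a real Lie algebra of traceless matrices acting irreducibly on $\mathbb C^n$.

1. $\mathfrak s$ and $\mathfrak s_{\mathbb C}$ are semisimple.
2. If $[T,\mathfrak s]\subset\mathfrak s$, then $T^\circ\in\mathfrak s$.
3. The connected group of $\mathfrak s$ is closed, and $g\mathfrak sg^{-1}$ is closed under $\dagger$ for some invertible $g$.

*Proof.* By Lie's theorem, the radical of an irreducible complex linear Lie algebra acts by scalars. Since the matrices are traceless, $\mathfrak s_{\mathbb C}$ is semisimple. The complex span of the radical of $\mathfrak s$ is a solvable ideal of $\mathfrak s_{\mathbb C}$, so it vanishes. This proves the first part.

Derivations of a semisimple algebra are inner, so the second part follows from Schur's lemma. The third part holds for every semisimple algebra of matrices [16, 18]. ∎

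*Proof of Lemma 2.1.* The line $\mathbb Rv_t$ solves a Stratonovich equation on $O(\rho_0)$ whose vector fields are induced by $\mathscr K$ and the $\sqrt\eta\,\mathscr X_\mu$. The iterated brackets that contain at least one $\mathscr X_\mu$ span an ideal containing $[\mathfrak e,\mathfrak e]$. Scalars act trivially on lines, so by hypothesis these brackets span every tangent space of $O(\rho_0)$. Hörmander's theorem [13] gives a density for $t>0$ under $\mathrm P'$, and hence under $\mathrm P$.

The process stays in the open part of $O(\rho_0)$ where $v(I)\ne0$. On that part, $v(L_\mu+L_\mu^\dagger)/v(I)$ is a smooth function. This gives an exact filter of dimension $\dim O(\rho_0)$.

Now take any exact filter of dimension $m$, and write $\pi_t(w)=\operatorname{Tr}(w\rho_t)$ and $\ell_\mu=L_\mu+L_\mu^\dagger$. Let $\mathcal W'$ be the space of all $w\in\mathbb A$ for which $\pi_t(w)$ is almost surely a smooth function of $(t,\theta_t)$. It contains $I$ and the $\ell_\mu$. The normalized filter equation is

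$$d\pi_t(w)=\pi_t(\mathscr Lw)\,dt+\sqrt\eta\sum_\mu\big(\pi_t(\mathscr X_\mu^*w)-\pi_t(w)\pi_t(\ell_\mu)\big)\big(dY_\mu-\sqrt\eta\,\pi_t(\ell_\mu)\,dt\big).$$

For $w\in\mathcal W'$, compare this with Itô's formula for the smooth function that represents $\pi_t(w)$. The coefficients of $dY_\mu$ show that $\mathscr X_\mu^*w\in\mathcal W'$. The coefficient of $dt$ then shows that $\mathscr Lw\in\mathcal W'$. Hence $\mathcal W\subset\mathcal W'$.

So, at a fixed $t>0$, the line $\mathbb Rv_t$ lies almost surely in a smooth image of an $m$-dimensional manifold. If $m<\dim O(\rho_0)$, this image has zero volume in $O(\rho_0)$, which contradicts the existence of a density. ∎
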